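\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage[all]{xy}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\dgcat}{\mathsf{dgcat}}
\newcommand{\Hmo}{\mathsf{Hmo}}
\newcommand{\rep}{\mathsf{rep}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\U}{\mathcal{U}_a}
\newcommand{\PT}{\mathcal{PT}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
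\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}
\title{Additive invariants and phantoms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Tabuada's universal additive invariant forgets nothing but phantoms. Over a base ring containing $\mathbb{Q}$, two arbitrary small dg categories have isomorphic invariants if and only if they become Morita equivalent after a phantom is glued to each of them. Every idempotent of the invariant comes from a semi-orthogonal decomposition after such a gluing. The target of the invariant is obtained from the Morita homotopy category by contracting a single smooth and proper phantom. We deduce that the comparison with the Grothendieck ring of Bondal--Larsen--Lunts becomes an isomorphism when the finiteness condition is imposed on the invariant rather than on the category.
\end{abstract}
\maketitle

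\tableofcontents

\section{Introduction}

The subject of this article is the functor
$$\U:\dgcat\longrightarrow \Hmo_0$$
constructed by Tabuada in \cite{Tab}. It is universal among the functors to additive categories which are Morita invariant and split semi-orthogonal decompositions, and it underlies the theory of noncommutative motives. Its universal property does not say when two dg categories have isomorphic images. Nor does it say which direct sum decompositions in $\Hmo_0$ have a categorical origin. We answer both questions, with no finiteness assumption on the dg categories.

The answers involve \emph{phantoms}, the dg categories $\cN$ with $\U(\cN)=0$. Non-zero smooth and proper phantoms were found in \cite{GO} \cite{BBKS} \cite{Krah}, and are usually treated as pathologies. We prove that they account for everything that $\U$ forgets. Assume that the base ring contains $\mathbb{Q}$. Our main result, Theorem~\ref{main}, says that $\U(\cA)$ and $\U(\cB)$ are isomorphic exactly when some dg category $\cC$ has two semi-orthogonal decompositions
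$$\langle \cN,\cA\rangle=\cC=\langle \cN',\cB\rangle$$
with phantoms $\cN$ and $\cN'$. Every isomorphism arises in this way, and every split monomorphism comes from an admissible embedding in the same sense. It follows that $\Hmo_0$ is idempotent complete (Theorem~\ref{karoubi}). Thus every noncommutative Chow motive, for example the part of a curve which carries its Jacobian, is the invariant of an actual dg algebra.

For morphisms, one phantom is enough. We glue six copies of any non-zero smooth and proper phantom over $\mathbb{Q}$ into a phantom $\cP$ with a marked object. This object maps onto every object of class zero in every dg category (Theorem~\ref{universal}). As a result, $\Hmo_0$ is the localization of the Morita homotopy category at the inclusions
$$\cA\longrightarrow \cA\amalg(\cP\otimes\cA),$$
and the mapping spaces of the corresponding $\infty$-category are the algebraic $K$-theory spaces.

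In \cite{Tab}, the Grothendieck ring of Bondal--Larsen--Lunts \cite{BLL} of smooth and proper dg categories is mapped onto $\mathrm{K}_0(\Hmo_0^{cl})$. We show that the target is itself a ring of the same kind: it is the ring of those dg categories which are smooth and proper up to phantoms (Theorem~\ref{groth}).

The closest earlier results are the following. Ramzi, Sosnilo and Winges \cite{RSW} show that the universal \emph{localizing} invariant is an essentially surjective localization. They use Verdier sequences and categories with infinite sums, which do not give semi-orthogonal decompositions. Efimov \cite{Efimov} uses the work of Thomason \cite{Thomason} to turn a condition on a class in $\mathrm{K}_0$ into a statement on dg categories, and embeds every smooth and proper phantom into a category with a full exceptional collection. We follow the same principle. We also borrow the embedding of a fibre product into a glued category, as in Land--Tamme \cite{LT}, and a swindle of Freyd \cite{Freyd}. The step which produces adjoint functors is Lemma~\ref{square}.

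Our results have two limitations. First, they need one proper phantom over the base ring. We obtain one over $\mathbb{Z}[1/N]$ for some integer $N$, so finitely many positive characteristics are not covered. Second, the dg category $\cC$ above cannot always be proper, even when $\cA$ and $\cB$ are smooth and proper. We therefore do not compute the kernel of Tabuada's surjection itself.

\section{Conventions}

We fix a commutative ring $k$. Our dg categories are small and $k$-linear, and we refer to \cite{KellerICM} \cite{Toen} for their homotopy theory. Modules are right dg modules. We write $\Mod\cA$ for their dg category, $\mathsf{D}(\cA)$ for the derived category, $\per\cA$ for its compact objects, and $\hat a=\cA(?,a)$. Cofibrancy of dg categories refers to the model structure of quasi-equivalences. A cofibrant dg category has cofibrant morphism complexes, so that tensoring with it needs no derivation. Every module has an h-injective resolution, and a morphism of $\mathsf{D}(\cA)$ with h-injective target is represented by a morphism of modules.

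We use the following results of \cite[\S5--6]{Tab}. Let $\Hmo$ be the localization of $\dgcat$ at the Morita equivalences. For cofibrant $\cA$, let $\rep(\cA,\cB)\subset\mathsf{D}(\cA^{op}\otimes\cB)$ consist of the dg functors $\cA\to\Mod\cB$ with perfect values. The morphisms $\cA\to\cB$ of $\Hmo$ are the isomorphism classes of $\rep(\cA,\cB)$. Those of $\Hmo_0$ form the group $\mathrm{K}_0(\rep(\cA,\cB))$. We write $\U(\cA)$ for $\cA$ as an object of $\Hmo_0$, and $[F]$ for the class of $F$. Since $-[F]=[F[1]]$, every morphism of $\Hmo_0$ is such a class. The category $\Hmo_0$ is additive, and the derived tensor product makes it symmetric monoidal.

We call $\cD$ \emph{triangulated} if $\mathrm{H}^0(\cD)\to\per\cD$ is an equivalence. Every dg category is Morita equivalent to one which is cofibrant and triangulated. A morphism of $\Hmo$ with cofibrant source and triangulated target is represented by a dg functor.

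The notation $\cC=\langle\cN,\cB\rangle$ stands for a semi-orthogonal decomposition of $\per\cC$ into $\per\cN$ and $\per\cB$, with no morphisms from $\cB$ to $\cN$. The inclusions then induce $\U(\cN)\oplus\U(\cB)\simeq\U(\cC)$. An \emph{admissible embedding} is a morphism $\cB\to\cC$ of $\Hmo$ for which $\per\cB\to\per\cC$ is fully faithful and has a right adjoint. It gives a decomposition $\cC=\langle\cB^{\perp},\cB\rangle$. We never ask for a left adjoint.

Let $M(n,b)$ be a bimodule, contravariant in $n\in\cN$ and covariant in $b\in\cB$. The \emph{gluing} $\cN\ltimes_M\cB$ contains $\cN$ and $\cB$ as disjoint full subcategories. Its complex of morphisms from $n$ to $b$ is $M(n,b)$, and it has no morphisms from $b$ to $n$, see \cite{KL} \cite{Orlov}. Thus $\cN\ltimes_M\cB=\langle\cN,\cB\rangle$. For closed morphisms $\tau:n\to b$ and $\tau':n'\to b'$ of degree $0$, the complex of morphisms between the cones is the homotopy fibre product
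\begin{equation}\label{homcones}
\Hom(\cone\tau,\cone\tau')=\cN(n,n')\times^h_{M(n,b')}\cB(b,b').
\end{equation}

A dg category is \emph{proper} if its morphism complexes are perfect over $k$, and \emph{smooth} if its diagonal bimodule is perfect. It is \emph{saturated} if it is Morita equivalent to a smooth and proper dg algebra.

\section{The universal phantom}

A \emph{phantom} is a dg category $\cN$ such that $[\id]=0$ in $\mathrm{K}_0(\rep(\cN,\cN))$. For admissible subcategories of smooth projective varieties, these are the universal phantoms of \cite{GO}. A gluing of two phantoms is a phantom. So is the tensor product of a phantom with any dg category. A \emph{phantom extension} is an admissible embedding $\cB\to\cC$ such that $\cB^\perp$ is a phantom. Phantom extensions are stable under composition and become invertible in $\Hmo_0$.

We consider the following condition on $k$.
\begin{itemize}
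\item[(P)] There is a saturated phantom $\cP_0$ with an object $p_0$ such that $k$ is a direct summand of $\cP_0(p_0,p_0)$ in $\mathsf{D}(k)$.
\end{itemize}
Over a field, it only asks for a non-zero saturated phantom.

\begin{proposition}\label{exist}
There is an integer $N\geq1$ such that every commutative $\mathbb{Z}[1/N]$-algebra satisfies \textup{(P)}.
\end{proposition}

\begin{proof}
Call a smooth and proper dg algebra $Q$ over a commutative ring \emph{good} if it is a phantom and contains the base ring as a direct summand of its underlying complex.

Let $X$ be the blow-up of $\mathbb{P}^2_{\mathbb{C}}$ in ten general points. It has a full exceptional collection of length $13$. By Krah \cite{Krah}, it also has an exceptional collection of length $13$ which is not full. The orthogonal of the latter is $\per Q$ for a non-zero smooth and proper dg algebra $Q$, see \cite{Orlov}. We get $\U(\mathbb{C})^{13}\oplus\U(Q)\simeq\U(\mathbb{C})^{13}$. The inclusion of the first summand is a square integer matrix with a left inverse, hence it is invertible. So $\U(Q)=0$ and $Q$ is good.

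For smooth and proper $Q$, one has $\rep(Q,Q)=\per(Q^{op}\otimes Q)$, see \cite{TV}. Hence good algebras are stable under base change. By To\"en \cite{ToenDef}, a smooth and proper dg algebra over a filtered colimit of commutative rings comes from a smooth and proper dg algebra over one of them. The functor $\mathrm{K}_0$ and the morphisms between perfect complexes commute with filtered colimits, so the same holds for good algebras.

We thus get a good algebra over a finitely generated $\mathbb{Q}$-subalgebra of $\mathbb{C}$. Reducing modulo a maximal ideal, we get one over a number field $K$. As $K$ is finite and separable over $\mathbb{Q}$, this algebra is smooth and proper over $\mathbb{Q}$. It is still good, because the restriction from $K$-linear to $\mathbb{Q}$-linear bimodules is exact and preserves the diagonal. Finally, we descend it to some $\mathbb{Z}[1/N]$ and extend scalars.
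\end{proof}

\emph{From now on, we assume that $k$ satisfies \textup{(P)}.}

Let $\cN$ be a dg category and $n\in\per\cN$. An object $x\in\per\cD$ is a \emph{value} of $(\cN,n)$ if $x\simeq\Phi(n)$ for some morphism $\Phi:\cN\to\cD$ of $\Hmo$.

\begin{theorem}\label{universal}
There are a saturated phantom $\cP$, glued from six copies of $\cP_0$, and an object $p\in\per\cP$ with the following property. For every dg category $\cD$, the values of $(\cP,p)$ in $\per\cD$ are exactly the objects of class zero in $\mathrm{K}_0(\per\cD)$.
\end{theorem}

\begin{remark}
Over a field, the theorem implies (P), since $k\oplus k[1]$ is a non-zero value of $(\cP,p)$.
\end{remark}

\begin{lemma}\label{join}
Let $(\cN_1,n_1)$ and $(\cN_2,n_2)$ be saturated phantoms with marked perfect objects. There is a saturated phantom $\cN_1*\cN_2$, glued from $\cN_1$ and $\cN_2$, with a marked perfect object whose values include the cone of every morphism from a value of $(\cN_1,n_1)$ to a value of $(\cN_2,n_2)$.
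\end{lemma}

\begin{proof}
We may assume that $\cN_i$ is cofibrant and that $n_i$ is one of its objects. Put
$$M(x,y)=\cN_2(n_2,y)\otimes\cN_1(x,n_1),\qquad \cN_1*\cN_2=\cN_1\ltimes_M\cN_2,$$
and mark the cone of $1\otimes1:n_1\to n_2$. The gluing is a proper phantom with a compact generator. Its diagonal is the cone of a morphism from the bimodule induced by $M$ to the sum of the bimodules induced by the diagonals of $\cN_1$ and $\cN_2$. As $M$ is representable, the gluing is smooth.

Let $\cD$ be triangulated. Let $\Phi_i:\cN_i\to\cD$ be dg functors and $f:\Phi_1(n_1)\to\Phi_2(n_2)$ a closed morphism of degree $0$. The formula $g\otimes h\mapsto\Phi_2(g)\,f\,\Phi_1(h)$ extends $\Phi_1$ and $\Phi_2$ to a dg functor on the gluing. It sends the marked object to $\cone f$.
\end{proof}

The next lemma is Heller's criterion \cite{Heller}, in the form used by Thomason \cite{Thomason}.

\begin{lemma}\label{heller}
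Let $x$ be an object of class zero in an essentially small triangulated category. Then there are objects $u,v,w$ and triangles
$$u\to x\oplus w\to v\to u[1],\qquad u\to w\to v\to u[1].$$
\end{lemma}

\begin{proof}
In the free abelian group on the isomorphism classes, $x$ is a difference of two sums of defining relations. Add up the triangles which occur in each sum. We get triangles $a\to b\to c$ and $a'\to b'\to c'$ with $x\oplus b'\oplus a\oplus c\simeq b\oplus a'\oplus c'$. Take $u=a\oplus a'$, $v=c\oplus c'$ and $w=b'\oplus a\oplus c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{universal}]
Put $\cP_1=\cP_0*\cP_0$ and $\cP=\cP_1*(\cP_1*\cP_1)$. Every value of $(\cP,p)$ has class zero, because $\mathrm{K}_0(\per\cP)=0$.

Let $y\in\per\cD$. As $\cP_0$ is proper, $\cP_0(p_0,?)\otimes y$ is a morphism $\cP_0\to\cD$ of $\Hmo$. By (P), it sends $p_0$ to an object of the form $y\oplus y'$. The endomorphism $0\oplus1$ of this object has cone $\tilde y=y\oplus y[1]$. So $\tilde y$ is a value of $\cP_1$ for every $y$.

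Now let $x$ have class zero. Add the first triangle of Lemma~\ref{heller} to the shift of the second. This gives a triangle
$$\tilde u\to x\oplus\tilde w\to\tilde v\to\tilde u[1].$$
Hence $x\oplus\tilde w$ is the cone of a morphism $\widetilde{v[-1]}\to\tilde u$, and so it is a value of $\cP_1*\cP_1$. Finally, $x$ is the cone of the inclusion $\tilde w\to x\oplus\tilde w$, and so it is a value of $\cP$.
\end{proof}

We fix a cofibrant model of $\cP$ in which $p$ is an object.

\begin{corollary}\label{factor}
A morphism $Y:\cA\to\cB$ of $\Hmo$ vanishes in $\Hmo_0$ if and only if it factors through a phantom. More precisely, let $\cA$ be cofibrant and $[Y]=0$. Then there is a dg functor $Y':\cP\otimes\cA\to\Mod\cB$ with perfect values such that $Y'(p,?)$ is a cofibrant bimodule isomorphic to $Y$ in $\rep(\cA,\cB)$.
\end{corollary}

\begin{proof}
Take for $\cD$ the full dg category on a set of cofibrant bimodules which represent the objects of $\rep(\cA,\cB)$. It is triangulated. Theorem~\ref{universal} gives a dg functor $\cP\to\cD$ which sends $p$ to an object isomorphic to $Y$, and this is the required $Y'$. The converse is clear.
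\end{proof}

\section{Additivity}

Let $L:\Hmo\to\mathsf{C}$ be a functor to an arbitrary category.

\begin{theorem}\label{local}
The following conditions are equivalent:
\begin{itemize}
\item[1)] The functor $L$ factors through $\Hmo_0$.
\item[2)] The functor $L$ inverts the phantom extensions.
\item[3)] For every $\cA$, the functor $L$ inverts the inclusion $\cA\to\cA\amalg(\cP\otimes\cA)$.
\end{itemize}
The factorization in \textup{1)} is unique. The same holds for the full subcategories $\Hmo^{cl}\subset\Hmo$ and $\Hmo_0^{cl}\subset\Hmo_0$ of saturated dg categories.
\end{theorem}

\begin{proof}
Clearly 1) implies 2), and 2) implies 3). Assume 3). The disjoint union is both a product and a coproduct in $\Hmo$. Consider the morphisms
$$j_0=(\id,0),\qquad j_1=(\id,\,p\,\otimes\,?)$$
from $\cA$ to $\cA\amalg(\cP\otimes\cA)$. Both are sections of the first projection, and $L(j_0)$ is invertible. Therefore $L(j_0)=L(j_1)$.

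Let $X,Y\in\rep(\cA,\cB)$ with $[Y]=0$, and take $Y'$ as in Corollary~\ref{factor}. The morphism $(X,Y'):\cA\amalg(\cP\otimes\cA)\to\cB$ gives $X$ when composed with $j_0$, and $X\oplus Y$ when composed with $j_1$. So $L(X)=L(X\oplus Y)$. If $[X]=[X']$, then $X'[1]\oplus X'$ and $X\oplus X'[1]$ have class zero, whence
$$L(X)=L(X\oplus X'[1]\oplus X')=L(X').$$
The functor $\Hmo\to\Hmo_0$ is bijective on objects and surjective on morphisms. This proves 1) and the uniqueness. As $\cP$ is saturated, the argument also applies to $\Hmo^{cl}$.
\end{proof}

\begin{corollary}
Suppose that $\mathsf{C}$ is additive and that $L$ sends finite disjoint unions to direct sums. Then $L$ splits all semi-orthogonal decompositions if and only if $L(\cP\otimes\cA)=0$ for all $\cA$.
\end{corollary}

\begin{proof}
The second condition is 3). If it holds, then $L$ inverts $\cN\amalg\cB\to\langle\cN,\cB\rangle$ by 1). The converse follows from the universal property of $\U$.
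\end{proof}

\subsection*{Algebraic $K$-theory}
Let $\mathbf{Hmo}$ be the $\infty$-category obtained from $\dgcat$ by inverting the Morita equivalences. Let $\ell:\mathbf{Hmo}\to\mathbf{L}$ be its localization at the inclusions of condition 3), formed in a larger universe.

\begin{corollary}
There is an equivalence
$$\Map_{\mathbf{L}}(\ell\cA,\ell\cB)\simeq\Omega^\infty K(\rep(\cA,\cB)).$$
The same holds if one only uses saturated dg categories.
\end{corollary}

\begin{proof}
Once Theorem~\ref{local} is known, this is the usual argument for the universality of $K$-theory, compare \cite{BGT} \cite{HLS}. By the theorem, the homotopy category of $\mathbf{L}$ is $\Hmo_0$. So $\ell$ is also the localization at all the morphisms which are invertible in $\Hmo_0$. This class is stable under finite products. The adjunction between the diagonal and the product therefore descends to $\mathbf{L}$, and $\ell$ preserves finite products.

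For a functor $E$ from $\mathbf{Hmo}$ to spaces with $E(0)\simeq *$, put $TE=\Omega|E(S_\bullet\,?)|$, where $S_\bullet$ is Waldhausen's construction. Let $\eta_E:E\to TE$ be the canonical map. Take
$$h=\Map(\cA,?),\qquad E=\Map(\ell\cA,\ell\,?),$$
with the natural map $\lambda:h\to E$. By \cite{Toen}, $h(\cB)$ is the space of objects of $\rep(\cA,\cB)$. Hence $Th=\Omega^\infty K(\rep(\cA,?))$.

The functor of subquotients $S_n\cB\to\cB^n$ is invertible in $\Hmo_0$, and $\pi_0E(\cB)$ is a group. So $E(S_\bullet\cB)$ is a grouplike Segal monoid, and $\eta_E$ is an equivalence. By additivity, $Th$ inverts the phantom extensions. The Yoneda lemma for $\mathbf{L}$ then gives $\alpha:E\to Th$ with $\alpha\lambda\simeq\eta_h$. Put $\beta=\eta_E^{-1}\,T\lambda$. Then $\beta\alpha\lambda\simeq\lambda$, so $\beta\alpha\simeq\id$ by the Yoneda lemma. On the other hand,
$$\eta_{Th}\,\alpha\beta\simeq T\alpha\circ T\lambda\simeq T\eta_h.$$
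The maps $\eta_{Th}$ and $T\eta_h$ differ by the exchange of the two simplicial directions, and they are equivalences by \cite[1.5.3]{Wald}. Hence $\alpha$ is an equivalence. The saturated dg categories are stable under $S_n$, which gives the last assertion.
\end{proof}

\section{Phantom extensions}

Let $\cA$ and $\cB$ be arbitrary dg categories, and let $u:\U(\cA)\to\U(\cB)$ be a morphism of $\Hmo_0$.

\begin{theorem}\label{main}
The following conditions are equivalent:
\begin{itemize}
\item[1)] The morphism $u$ has a left inverse.
\item[2)] There are a phantom extension $j:\cB\to\cC$ and an admissible embedding $i:\cA\to\cC$ such that $[i]=[j]\circ u$.
\end{itemize}
When they hold, $u$ is invertible if and only if $i$ is a phantom extension.
\end{theorem}

\begin{remark}\label{size}
The proof obtains $\cC$ by gluing two copies of $\cP\otimes\cA$ to $\cB$. So if $\cA$ and $\cB$ are dg algebras, then $\cC$ and the orthogonals of $\cA$ and $\cB$ are Morita equivalent to dg algebras.
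\end{remark}

The first gluing lifts the left inverse from $\Hmo_0$ to $\Hmo$.

\begin{lemma}\label{retract}
Suppose that $u$ has a left inverse. Then there are a phantom extension $j_1:\cB\to\cB_1$ and a morphism $F_1:\cA\to\cB_1$ such that $[F_1]=[j_1]\circ u$ and $F_1$ has a left inverse in $\Hmo$.
\end{lemma}

\begin{proof}
We may assume that $\cA$ and $\cB$ are cofibrant and triangulated. Then $u$ is the class of a dg functor $F:\cA\to\cB$, and a left inverse is the class of a dg functor $G:\cB\to\Mod\cA$ with perfect values. The object
$$Y=GF\oplus\id[-1]$$
of $\rep(\cA,\cA)$ has class zero, and the cone of its projection onto $GF$ is isomorphic to $\id$. Choose $Y':\cP\otimes\cA\to\Mod\cA$ as in Corollary~\ref{factor}. Since $Y'(p,?)$ is cofibrant, the projection is represented by a closed natural transformation $\phi_a:Y'(p,a)\to GF(a)$.

Define
$$M((x,a),b)=\cB(Fa,b)\otimes\cP(x,p),\qquad \cB_1=(\cP\otimes\cA)\ltimes_M\cB.$$
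The inclusion $j_1:\cB\to\cB_1$ is a phantom extension. The morphisms $\tau_a=1\otimes1:(p,a)\to Fa$ are natural in $a$. Put $F_1(a)=\cone\tau_a$. The functor $a\mapsto(p,a)$ factors through a phantom, so $[F_1]=[j_1]\circ u$.

Let $G_1:\cB_1\to\Mod\cA$ be equal to $G$ on $\cB$ and to $Y'$ on $\cP\otimes\cA$. On $M((x,a),b)$, set
$$G_1(g\otimes h)=G(g)\circ\phi_a\circ Y'(h\otimes1_a).$$
The naturality of $\phi$ shows that $G_1$ is a dg functor. It has perfect values and sends $\tau$ to $\phi$. Therefore $G_1F_1\simeq\cone\phi\simeq\id$.
\end{proof}

The second gluing will turn a left inverse into a right adjoint. We first construct its bimodule. Put $R=\cP(p,p)$, which is a perfect complex over $k$.

\begin{lemma}\label{square}
Let $\cE$ be a dg category and $\gamma:H\to\Gamma$ a morphism of $\cE$-modules. The morphism $1\otimes\gamma$ of $\cP\otimes\cE$-modules has a factorization
$$\hat p\otimes H\xrightarrow{\ \theta\ }M\xrightarrow{\ \pi\ }\hat p\otimes\Gamma$$
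such that the following commutative square is homotopy cartesian:
\begin{equation}\label{cart}
\vcenter{\xymatrix{
H\ar[r]^-{\gamma}\ar[d]_{\theta(1_p\otimes\,?)}&\Gamma\ar[d]^{1_p\otimes\,?}\\
M(p,?)\ar[r]_-{\pi}&R\otimes\Gamma.
}}
\end{equation}
\end{lemma}

\begin{proof}
Let $J=\cone\gamma$ and let $\delta:\Gamma\to J$ be the inclusion. Consider the thick subcategory of $\mathsf{D}(\cE)$ generated by the countable sum $J^{(\mathbb{N})}$. Let $\cT$ be the full dg category on a set of cofibrant modules which represent its objects. Then $\cT^{op}$ is triangulated. The object $J$ has class zero in it, because $J\oplus J^{(\mathbb{N})}\simeq J^{(\mathbb{N})}$. So Theorem~\ref{universal} gives a dg functor $\cP\to\cT^{op}$ which sends $p$ to $J$, up to isomorphism. In other words, we get a $\cP\otimes\cE$-module $M_0$ with $M_0(p,?)\simeq J$ in $\mathsf{D}(\cE)$. We replace $M_0$ by an h-injective resolution.

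The functor $\hat p\,\otimes\,?$ is left adjoint to the evaluation at $p$, and both preserve quasi-isomorphisms. Hence the isomorphism $J\simeq M_0(p,?)$ corresponds to a morphism $\hat p\otimes J\to M_0$ of the derived category. We represent it by a morphism of modules $\mu$. Then $\mu(1_p\otimes\,?):J\to M_0(p,?)$ is a quasi-isomorphism.

Put
$$M=\cone\bigl(\mu\circ(1\otimes\delta):\hat p\otimes\Gamma\to M_0\bigr)[-1],$$
and let $\pi$ be the projection. The canonical null-homotopy of $\delta\gamma$ defines a lift $\theta$ of $1\otimes\gamma$ along $\pi$. The cone of the top row of \eqref{cart} is $J$, and the cone of the bottom row is canonically quasi-isomorphic to $M_0(p,?)$. The induced map between them is $\mu(1_p\otimes\,?)$. So the square is homotopy cartesian.
\end{proof}

\begin{lemma}\label{embed}
Suppose that $F:\cA\to\cB$ has a left inverse in $\Hmo$. Then there are a phantom extension $j:\cB\to\cC$ and an admissible embedding $i:\cA\to\cC$ with $[i]=[j]\circ[F]$.
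\end{lemma}

\begin{proof}
We may assume that $\cA$ and $\cB$ are cofibrant and that $F$ is a dg functor. Represent a left inverse by an h-injective bimodule $\Gamma(a,b)$, contravariant in $a$ and covariant in $b$. Each $\Gamma(?,b)$ is a perfect $\cA$-module, and we have an isomorphism $\cA(?,?)\simeq\Gamma(?,F?)$ in the derived category of $\cA$-bimodules. The derived induction of the diagonal along $F$, in the covariant variable, is the bimodule $H(a,b)=\cB(Fa,b)$. By adjunction, we obtain a morphism of bimodules $\gamma:H\to\Gamma$ such that the composite
\begin{equation}\label{unit}
\cA(a,a')\xrightarrow{\ F\ }H(a,Fa')\xrightarrow{\ \gamma\ }\Gamma(a,Fa')
\end{equation}
is a quasi-isomorphism for all $a,a'$.

Apply Lemma~\ref{square} to $\gamma$, with $\cE=\cA\otimes\cB^{op}$, and put
$$\cC=(\cP\otimes\cA)\ltimes_M\cB.$$
The inclusion $j:\cB\to\cC$ is a phantom extension. The closed morphisms
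$$\tau_a=\theta(1_p\otimes1_{Fa}):(p,a)\longrightarrow Fa$$
are natural in $a$, because $\theta$ is a morphism of modules. So $i(a)=\cone\tau_a$ defines a dg functor $\cA\to\Mod\cC$ with perfect values. As in Lemma~\ref{retract}, we have $[i]=[j]\circ[F]$. Two conditions remain to be checked.

\begin{enumerate}
\item \emph{The functor $i$ is fully faithful.} Consider the commutative diagram
$$\xymatrix{
\cA(a,a')\ar[r]^-{F}\ar[d]&\cB(Fa,Fa')\ar[r]^-{\gamma}\ar[d]^{?\,\circ\,\tau_a}&\Gamma(a,Fa')\ar[d]\\
R\otimes\cA(a,a')\ar[r]_-{\tau_{a'}\circ\,?}&M((p,a),Fa')\ar[r]_-{\pi}&R\otimes\Gamma(a,Fa').
}$$
The composite of the top row is \eqref{unit}. Since $\tau_{a'}\circ(r\otimes f)=\theta(r\otimes Ff)$ and $\pi\theta=1\otimes\gamma$, the composite of the bottom row is the tensor product of \eqref{unit} with $R$. Both are quasi-isomorphisms, so the outer rectangle is homotopy cartesian. The right square is \eqref{cart} evaluated at $(a,Fa')$. Hence the left square is homotopy cartesian. By \eqref{homcones}, this says that $\cA(a,a')\to\Hom(ia,ia')$ is a quasi-isomorphism.

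\item \emph{The functor $i$ has a right adjoint on perfect objects.} The right adjoint of $\mathsf{D}(\cA)\to\mathsf{D}(\cC)$ sends $c$ to $\Hom(i?,c)$. It suffices to see that this $\cA$-module is perfect when $c$ is an object of $\cC$. For $c=(x,a')$, there are no morphisms from $Fa$ to $c$, and we find
$$\Hom(i?,c)=\cP(p,x)\otimes\cA(?,a')[-1].$$
This is perfect because $\cP$ is proper. For $c=b\in\cB$, we find the homotopy fibre of $H(?,b)\to M((p,?),b)$. By \eqref{cart}, it is quasi-isomorphic to the homotopy fibre of $\Gamma(?,b)\to R\otimes\Gamma(?,b)$. This is perfect because $R$ and $\Gamma(?,b)$ are.\qedhere
\end{enumerate}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Assume 1). Apply Lemma~\ref{retract} to $u$, and then Lemma~\ref{embed} to $F_1$. The composite of the two phantom extensions gives 2). Conversely, 2) gives an isomorphism
\begin{equation}\label{complement}
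\U(\cB)\simeq\U(\cC)\simeq\U(\cA^\perp)\oplus\U(\cA)
\end{equation}
under which $u$ is the inclusion of the second summand. This implies 1) and the last assertion.
\end{proof}

\begin{corollary}\label{iso}
Two dg categories are isomorphic in $\Hmo_0$ if and only if they have a common phantom extension.
\end{corollary}

Thus $\U$ is also universal for invariants which are not functors. Any function of Morita classes which is unchanged by phantom extensions depends only on the isomorphism class of $\U(\cA)$.

\section{Direct summands}

Let $\Lambda$ be the algebra of eventually constant sequences of elements of $k$. It is free as a $k$-module, and $\Lambda\simeq k\times\Lambda$.

\begin{theorem}\label{karoubi}
The category $\Hmo_0$ is idempotent complete. Moreover, every direct summand of the invariant of a dg algebra is the invariant of a dg algebra.
\end{theorem}

\begin{proof}
We follow Freyd \cite{Freyd}. The isomorphism $\U(\Lambda)\simeq\U(k)\oplus\U(\Lambda)$ gives morphisms $\iota:\U(k)\to\U(\Lambda)$ and $\rho:\U(\Lambda)\to\U(k)$, and endomorphisms $s,t$ of $\U(\Lambda)$, such that
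$$\rho\iota=1,\qquad ts=1,\qquad \iota\rho+st=1.$$
Let $e$ be an idempotent endomorphism of $\U(\cB)$. Consider the endomorphisms
$$u=e\otimes s+(1-e)\otimes1,\qquad v=e\otimes t+(1-e)\otimes1$$
of $\U(\cB\otimes\Lambda)$. They satisfy $vu=1$ and $1-uv=e\otimes\iota\rho$.

By Theorem~\ref{main} and \eqref{complement}, the morphism $u$ has a cokernel $c:\U(\cB\otimes\Lambda)\to\U(\cE)$ in $\Hmo_0$. As $(1-uv)u=0$, we can write $1-uv=\sigma c$. Then $c\sigma c=c$, and so $c\sigma=1$. Put
$$\alpha=(e\otimes\rho)\,\sigma:\U(\cE)\to\U(\cB),\qquad\beta=c\,(e\otimes\iota):\U(\cB)\to\U(\cE).$$
We get $\alpha\beta=e$ and $\beta\alpha=c\sigma c\sigma=1$. Hence $e$ splits. The last assertion follows from Remark~\ref{size}.
\end{proof}

\begin{corollary}\label{lift}
Let $1=e_1+\dots+e_n$ be a decomposition of the identity of $\U(\cB)$ into orthogonal idempotents. There are a phantom extension $\cB\to\cC$ and a semi-orthogonal decomposition
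$$\cC=\langle\cN,\cA_1,\dots,\cA_n\rangle$$
such that $\cN$ is a phantom, the $\cA_m$ are mutually orthogonal, and $\U(\cA_m)$ is the image of $e_m$.
\end{corollary}

\begin{proof}
Choose the $\cA_m$ by Theorem~\ref{karoubi}. Then apply Theorem~\ref{main} to the isomorphism $\U(\cA_1\amalg\dots\amalg\cA_n)\simeq\U(\cB)$.
\end{proof}

In the two examples below, $k$ is an algebraically closed field of characteristic zero.

\subsection*{Finite-dimensional algebras}
Let $A$ be a finite-dimensional algebra of finite global dimension with $n$ simple modules. Then $\U(A)\simeq\U(k)^n$, see \cite{KellerInv} \cite[\S6]{Tab}. This is the example given in \cite{Tab} of an isomorphism of $\Hmo_0$ which does not come from $\Hmo$. By Theorem~\ref{main}, some phantom extension $\cC$ of $A$ is generated by a phantom and $n$ mutually orthogonal exceptional objects.

\begin{remark}\label{euler}
Here $\cC$ cannot be proper in general. If it were, its two decompositions would identify the Euler form of $A$ with that of $k^n$. For the algebra of triangular $2\times2$ matrices, the first form is not symmetric and the second one is. Properness is lost in Lemma~\ref{square}, where we use the infinite sum $J^{(\mathbb{N})}$.
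\end{remark}

\subsection*{Curves}
Let $C$ be a connected smooth projective curve of genus $g\geq1$, and let $x$ be a closed point. The category $\per C$ has no non-trivial semi-orthogonal decomposition \cite{Okawa}. The objects $\mathcal{O}_C$ and $\mathcal{O}_x$ define a morphism $u:\U(k)^2\to\U(\per C)$. Its composite with the functors of global sections and of restriction to $x$ is the invertible matrix
$$\begin{bmatrix}1-g&1\\1&0\end{bmatrix}.$$
By Theorem~\ref{main}, some phantom extension of $\per C$ decomposes as $\langle\mathcal{J},k,k\rangle$. The dg algebra $\mathcal{J}$ has Grothendieck group $\operatorname{Pic}^0(C)$. Its Hochschild homology is $k^g$ in degrees $1$ and $-1$, and zero in all other degrees.

\section{Grothendieck rings}

Let $\mathsf{M}$ be an essentially small full subcategory of $\Hmo_0$, closed under isomorphisms and finite direct sums. Following \cite{BLL}, we define an abelian group $\PT(\mathsf{M})$, a priori in a larger universe. Its generators $[\cA]$ are the Morita classes of the dg categories with $\U(\cA)\in\mathsf{M}$. Its relations are $[\cC]=[\cA]+[\cB]$, one for each decomposition $\cC=\langle\cA,\cB\rangle$ among these dg categories. If $\mathsf{M}$ is a monoidal subcategory, then $\PT(\mathsf{M})$ is a commutative ring.

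\begin{theorem}\label{groth}
The functor $\U$ induces an isomorphism
$$\PT(\mathsf{M})\xrightarrow{\ \sim\ }\mathrm{K}_0(\mathsf{M},\oplus).$$
\end{theorem}

\begin{proof}
Let $\cN$ be a phantom. Then $\cN\otimes\Lambda$ is a phantom which is Morita equivalent to $\cN\amalg(\cN\otimes\Lambda)$. Therefore $[\cN]=0$, and a phantom extension does not change the class in $\PT(\mathsf{M})$. By Corollary~\ref{iso}, the class $[\cA]$ depends only on the isomorphism class of $\U(\cA)$. It is additive for disjoint unions. So $\U(\cA)\mapsto[\cA]$ defines an inverse homomorphism.
\end{proof}

Let $\mathsf{NChow}$ be the category of noncommutative Chow motives, that is, the idempotent completion of $\Hmo_0^{cl}$. By Theorem~\ref{karoubi}, it is equivalent to a full subcategory of $\Hmo_0$.

\begin{corollary}
Each of the following rings is presented by a class of dg categories and their semi-orthogonal decompositions.
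\begin{itemize}
\item[1)] For $\mathrm{K}_0(\Hmo_0^{cl})$, the class consists of the dg categories which have a common phantom extension with a saturated dg category.
\item[2)] For $\mathrm{K}_0(\mathsf{NChow})$, it is the smallest Morita invariant class which contains the saturated dg categories and the phantoms, and is stable under gluing and under passage to semi-orthogonal components.
\end{itemize}
\end{corollary}

\begin{proof}
Part 1) follows from Theorem~\ref{groth} and Corollary~\ref{iso}. Every member of the class in 2) has its invariant in $\mathsf{NChow}$. Conversely, suppose that $\U(\cA)$ is a direct summand of $\U(\cB)$ with $\cB$ saturated. By Theorem~\ref{main}, $\cA$ is a component of a gluing of $\cB$ with a phantom. So Theorem~\ref{groth} applies again.
\end{proof}

\begin{remark}
Over a field, the surjection $\PT^{cl}_{kar}\to\mathrm{K}_0(\Hmo_0^{cl})$ of \cite[\S7]{Tab} is therefore a map between two rings of Bondal--Larsen--Lunts. It is induced by the inclusion of the saturated dg categories into those which are saturated up to phantoms. Remark~\ref{euler} shows that our proof cannot be carried out inside the smaller class.
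\end{remark}

\end{document}
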